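\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\ns}{\mathbb{N}}
\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\qb}{\overline{\qs}}
\newcommand{\cS}{\mathcal S}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the irrational angle criterion]{Quadrant walks with large steps:\\ a short proof of the irrational angle criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lattice walks confined to the quadrant are commonly classified by the nature of
their generating function. For steps of arbitrary size, a criterion of Bostan,
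Bousquet-M\'elou and Melczer attaches an angle $\theta$ to the step set: if
$\theta/\pi$ is irrational, then the orbit of the model is infinite and its
generating function is not D-finite. The known proof combines the local limit
theorem of Denisov and Wachtel, an extension of it to periodic models, and the
Andr\'e--Chudnovsky--Katz theorem on G-functions.

We prove the whole criterion without any of these three ingredients. Our
starting point is that $\theta/\pi$, when irrational, is transcendental, by the
Gelfond--Schneider theorem. It then suffices to show that D-finiteness makes an
exponent algebraic, and to compute this exponent with logarithmic precision.
Both tasks are elementary.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take a finite set $\cS\subset\zs^2$, called a \emph{model}, and let $q(i,j;n)$
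count the walks with $n$ steps in $\cS$ that go from $(0,0)$ to $(i,j)$ without
leaving $\ns^2$. The step polynomial and the generating function of the model
are
\[
S(x,y)=\sum_{(i,j)\in\cS}x^iy^j
\qquad\hbox{and}\qquad
Q(x,y;t)=\sum_{i,j,n\ge0}q(i,j;n)\,x^iy^jt^n .
\]
When is $Q$ D-finite? For small steps, that is, $\cS\subset\{-1,0,1\}^2$, the
answer is governed by a group studied in~\cite{BoMi}. For larger steps, Bostan,
Bousquet-M\'elou and Melczer~\cite{BBM} replaced this group by an
\emph{orbit}, whose definition is recalled below. They proved the following
general result~\cite[Thm.~7]{BBM}.

\begin{Theorem}\label{thm:main}
Assume that $\cS$ lies in no half-plane and has a non-zero step in $\ns^2$.
Then the system $S_x=S_y=0$ has exactly one solution $(a,b)$ in $\rs_{>0}^2$.
At this point $S_{xx}$ and $S_{yy}$ are positive, and
\[
c:=\frac{S_{xy}(a,b)}{\sqrt{S_{xx}(a,b)S_{yy}(a,b)}}=\cos\theta
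\]
for some $\theta\in(0,\pi)$. If $\theta/\pi$ is irrational, then the orbit of
$\cS$ is infinite, and $Q(x,y;t)$ is not D-finite, even with respect to the
single variable $t$.
\end{Theorem}

The word ``non-zero'' is implicit in~\cite{BBM}: if $(0,0)$ were the only step
in $\ns^2$, we would have $Q=1/(1-t)$. This theorem is what settles $12\,854$
of the $13\,110$ models classified in that paper. It has since been applied to
other families, for instance in~\cite{Wallner}.

The proof of non-D-finiteness in~\cite{BBM} follows a strategy of Bostan,
Raschel and Salvy~\cite{BRS}. First, the local limit theorem of Denisov and
Wachtel~\cite{DW} gives the asymptotics of $q(i,j;n)$ for aperiodic models. It
rests on the construction of a discrete harmonic function and on a coupling
with Brownian motion. Next, periodic models and unreachable endpoints require a
separate study~\cite[Prop.~9 and Thm.~11]{BBM}. Finally, the theorems of
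Andr\'e, Chudnovsky and Katz on G-functions forbid an irrational exponent
(see~\cite[Sec.~2.2]{BRS}).

Our aim is to dispense with all three stages. We show that $\theta/\pi$ is
either rational or transcendental, so that we need only rule out a
\emph{transcendental} exponent. This requires no arithmetic theory of
differential equations, and a crude estimate of the exponent is enough. Moreover, we
work with $Q(a,b;t)$, in which the endpoint is free, so that periodicity plays
no role.

\subsection{A basic example}

Consider the model $\cS=\{(-2,0),(0,1),(1,-1)\}$, taken from~\cite{BBM}. Here
$(a,b)=(2^{2/5},2^{1/5})$ and $c=-1/\sqrt6$. As $2\cos2\theta=-4/3$ is not an
algebraic integer, $\theta/\pi$ is irrational.

\smallskip\noindent{\bf A random walk.}
Give the three steps the probabilities $1/5$, $2/5$ and $2/5$. The resulting
walk is centered, and the probability $f_n$ that it spends its first $n$ steps
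in the quadrant is the coefficient of $t^n$ in $Q(a,b;t/S(a,b))$.

\smallskip\noindent{\bf Its exponent.}
A linear map makes the walk isotropic, and turns the quadrant into a wedge of
opening $\beta=\arccos(1/\sqrt6)$. Put $p=\pi/\beta$. Perturbing the harmonic
function $\re z^p$ of this wedge gives a supermartingale and a submartingale,
from which we read that $f_n=n^{-p/2+o(1)}$.

\smallskip\noindent{\bf A contradiction.}
If $Q$ were D-finite, a linear recurrence for $f_n$ would produce a polynomial
with algebraic coefficients vanishing at $p$. But $p$ is transcendental.

\subsection{Outline of the paper}

Section~\ref{sec:critical} introduces the random walk for a general model, and
Section~\ref{sec:orbit} deals with the orbit. The exponent is computed in
Section~\ref{sec:exponent}, and the proof is completed in
Section~\ref{sec:dfinite}. Section~\ref{sec:final} contains a few comments.
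Each section indicates which of its ideas come from earlier work.

Apart from basic facts on martingales and Hoeffding's inequality, we rely on two
textbook theorems.

\smallskip\noindent{\bf Landau's theorem} \cite[Thm.~1.7]{MV}.
\emph{A Dirichlet series with non-negative coefficients and finite abscissa of
convergence $\sigma$ has no holomorphic extension to a neighbourhood of the
point~$\sigma$.}

\smallskip\noindent{\bf The Gelfond--Schneider theorem} \cite[Thm.~10.1]{Niven}.
\emph{If $\alpha\notin\{0,1\}$ and $\gamma\notin\qs$ are algebraic numbers,
then every value of $\alpha^\gamma$ is transcendental.}

\medskip\noindent{\bf Notation and definitions.}
Half-planes are closed and bounded by a line through the origin. We write $\qb$
for the field of algebraic numbers, and $\ii=\sqrt{-1}$. The series $Q$ is
\emph{D-finite in $t$} if it solves a non-trivial linear differential equation
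in $t$ with coefficients in $\qs[x,y,t]$. D-finiteness in all three variables
implies this property.

Fix an algebraic closure of $\cs(x,y)$. Two pairs of non-zero elements of this
field are \emph{adjacent} if they differ in exactly one coordinate and give the
same value to $S$. The \emph{orbit} of $\cS$ is the connected component of
$(x,y)$ for this relation. From now on, $\cS$ satisfies the assumptions in the
first sentence of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The critical point}\label{sec:critical}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We begin with the classical Cram\'er transform, used in the same way
in~\cite{DW,BRS}.

\begin{Lemma}\label{lem:critical}
The polynomial $S$ has a unique critical point $(a,b)$ in $\rs_{>0}^2$. Let
$\mu=S(a,b)$, and let the random step $(I,J)$ be equal to $(i,j)\in\cS$ with
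probability $a^ib^j/\mu$. Then $(I,J)$ is centered, $S_{xx}(a,b)$ and
$S_{yy}(a,b)$ are positive, and $c$ is the correlation coefficient of $I$ and
$J$, with $|c|<1$. The numbers $a,b,\mu,c$ are algebraic.
\end{Lemma}

\begin{proof}
Since $\cS$ lies in no half-plane, the function
$S(e^u,e^v)=\sum_{(i,j)\in\cS}e^{iu+jv}$ has a positive definite Hessian and
tends to infinity with $\|(u,v)\|$. It thus has exactly one critical point. At
$(a,b)$ we find $\mu\,\E I=aS_x=0$ and $\mu\,\E J=bS_y=0$, and then
\[
\mu\,\E I^2=a^2S_{xx},\qquad \mu\,\E IJ=ab\,S_{xy},\qquad
\mu\,\E J^2=b^2S_{yy}.
\]
The covariance matrix of $(I,J)$ is positive definite, because $\cS$ is not
contained in a line through the origin. This gives the claims on $S_{xx}$,
$S_{yy}$ and $c$, and shows that the Hessian of $S$ at $(a,b)$ is invertible.

Let $\delta$ be a derivation of the field $\qs(a,b)$. Applying it to
$S_x(a,b)=S_y(a,b)=0$ shows that this Hessian annihilates
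$(\delta a,\delta b)$, so $\delta=0$. A finitely generated extension of $\qs$
with no non-zero derivation is algebraic. Hence $a$ and $b$ are algebraic, and
so are $\mu$ and $c$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infinite orbits}\label{sec:orbit}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This half of the theorem is the easier one. We give a condensed form of the
fixed point argument of~\cite[Sec.~3.3.1]{BBM}, which goes back
to~\cite[Thm.~3]{BoMi}.

\begin{Proposition}\label{prop:orbit}
If $\theta/\pi$ is irrational, then the orbit is infinite.
\end{Proposition}

\begin{proof}
Near $X=x=a$, $y=b$, we have
\[
\frac{S(X,y)-S(x,y)}{X-x}
=\frac{S_{xx}(a,b)}2\big((X-a)+(x-a)\big)+S_{xy}(a,b)(y-b)+\cdots,
\]
where the left-hand side is a Laurent polynomial. The implicit function theorem
provides an analytic root $X(x,y)$ with $X(a,b)=a$. The germ
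$\Phi(x,y)=(X(x,y),y)$ fixes $(a,b)$ and satisfies $S\circ\Phi=S$. Exchanging
the roles of the variables gives a second germ $\Psi(x,y)=(x,Y(x,y))$. In the
coordinates $\sqrt{S_{xx}(a,b)}\,(x-a)$ and $\sqrt{S_{yy}(a,b)}\,(y-b)$, their
linear parts are
\[
\begin{pmatrix}-1&-2c\\0&1\end{pmatrix}
\qquad\hbox{and}\qquad
\begin{pmatrix}1&0\\-2c&-1\end{pmatrix}.
\]
The product of these matrices has determinant $1$ and trace
$4c^2-2=2\cos2\theta$. Its eigenvalues $e^{\pm2\ii\theta}$ are not roots of
unity, so the germs $(\Psi\circ\Phi)^k$, $k\ge0$, are distinct.

Now view $\mathrm{id},\ \Phi,\ \Psi\circ\Phi,\ \Phi\circ\Psi\circ\Phi,\ldots$
as pairs of elements of the field of meromorphic germs at $(a,b)$. This field
contains $\cs(x,y)$. Each pair gives to $S$ the value $S(x,y)$, and
consecutive pairs share a coordinate. Their coordinates are algebraic over
$\cs(x,y)$, by induction. Indeed, if the shared coordinate $g$ is, say, the
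second one, then the new coordinate solves $S(X,g)=S(x,y)$, and this equation
in $X$ is non-trivial because $g(a,b)=b$ and $S(X,b)$ is not constant. Once
embedded in our algebraic closure, all these pairs thus lie in the orbit.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The survival exponent}\label{sec:exponent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the random walk started at the origin, whose steps are independent
copies of $(I,J)$. Let $\tau$ be its exit time from $\ns^2$, and let
$f_n=\PP(\tau>n)$. A given path of length $n$ ending at $(i,j)$ has probability
$a^ib^j/\mu^n$, so that
\begin{equation}\label{eq:fQ}
\sum_{n\ge0}f_nt^n=Q(a,b;t/\mu).
\end{equation}

\begin{Proposition}\label{prop:survival}
Let $\beta=\pi-\theta$ and $p=\pi/\beta$. Then $f_n=n^{-p/2+o(1)}$ as
$n\to\infty$.
\end{Proposition}

This estimate is not new, and much sharper ones are known~\cite{Var,DW}. The
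method below, comparison with superharmonic and subharmonic functions, is that
of Burkholder~\cite{Bur} for Brownian motion. It was adapted to random walks by
McConnell~\cite{McC}; see also~\cite{Var,MMW}. At the precision we need, it
can be carried out in full in a few lines.

\subsection{A test function}

Define a linear map $T:\rs^2\to\cs$ by
\[
T(i,j)=\frac{i}{\sqrt{\E I^2}}\,e^{-\ii\beta/2}
      +\frac{j}{\sqrt{\E J^2}}\,e^{\ii\beta/2}.
\]
It sends the real quadrant bijectively onto the closed wedge
$W=\{|\arg z|\le\beta/2\}$. The step $\xi=T(I,J)$ is centered, is bounded in
modulus by some $L$, and satisfies $\E\xi^2=2\cos\beta+2c=0$. Hence its real
and imaginary parts are uncorrelated, and both have variance $V/2$, where
$V=\E|\xi|^2>0$.

For $\lambda\in(0,2p)$ with $\lambda\ne p$, and $z\notin(-\infty,0]$, put
\[
h(z)=\re z^\lambda-\kappa|z|^\lambda
    =|z|^\lambda\big(\cos(\lambda\arg z)-\kappa\big),
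\qquad\hbox{where}\quad \kappa=\tfrac12\cos(\lambda\beta/2),
\]
and let $h(0)=0$. Note that $\kappa$ has the sign of $p-\lambda$. Since
$\lambda\beta/2<\pi$, we have
\begin{equation}\label{eq:h}
\kappa|z|^\lambda\le h(z)\le2|z|^\lambda\qquad\hbox{for } z\in W,
\end{equation}
and the first inequality is an equality on the two sides of $W$. Moreover,
$\Delta h=-\kappa\lambda^2|z|^{\lambda-2}$, and the third derivatives of $h$
are homogeneous of degree $\lambda-3$. Taylor's formula thus gives, as
$z\to\infty$ in $W$,
\begin{equation}\label{eq:drift}
\E\,h(z+\xi)-h(z)=-\tfrac14V\kappa\lambda^2|z|^{\lambda-2}+O(|z|^{\lambda-3}).
\end{equation}

Choose a real number $A>0$ so large that, for all $z\in A+W$, the
quantity~\eqref{eq:drift} has the sign of $-\kappa$ and the closed disc of
radius $L$ around $z$ lies in $W$. Let $Z_n=A+\xi_1+\cdots+\xi_n$ be the image
of our walk under $T$, shifted by $A$. Then $\tau$ is the exit time of $Z_n$
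from $A+W$, and $Z_n\in W$ for $n\le\tau$. By the choice of $A$,
\begin{center}
\emph{$h(Z_{n\wedge\tau})$ is a supermartingale if $\lambda<p$, and a
submartingale if $\lambda>p$.}
\end{center}

\subsection{Proof of Proposition~\ref{prop:survival}}

Fix $\eps\in(0,1/2)$.

\medskip\noindent{\bf Upper bound.}
Take $\lambda<p$, so that $\kappa>0$, and let $R=n^{1/2-\eps}$. If $\tau>n$,
then either $|Z_k|\ge R$ for some $k\le\tau$, or $|Z_k|<R$ for all $k\le n$.
By~\eqref{eq:h} and the maximal inequality for non-negative supermartingales,
the first event has probability at most $h(A)/(\kappa R^\lambda)$.

For the second event, start the walk anywhere in the disc $|z|<R$, and let
$\nu$ be its exit time from this disc. As $|Z_k|^2-Vk$ is a martingale, we have
$V\,\E(\nu\wedge m)\le(R+L)^2$ for every $m$. Thus $\PP(\nu>m)\le1/2$ for
$m=\lceil2(R+L)^2/V\rceil$, and the Markov property bounds the probability of
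the second event by $2^{-\lfloor n/m\rfloor}$. Since $n/m$ is of order
$n^{2\eps}$, we obtain
\[
f_n=O\big(n^{-\lambda(1/2-\eps)}\big).
\]

\medskip\noindent{\bf Lower bound.}
There is a quadrant walk $w$ from the origin to a point with two positive
coordinates. Indeed, $\cS$ has a non-zero step in $\ns^2$. If this step lies on
an axis, say the horizontal one, repeat it many times and append a step with
positive ordinate. Let $\zeta$ be the image under $T$ of the endpoint of $w$.
Then $|\arg\zeta|<\beta/2$, so $\cos(\lambda\arg\zeta)>0$ for all $\lambda>p$
close enough to $p$. Take such a $\lambda$. As $\kappa<0$, we have
$h(A+k\zeta)\to+\infty$ when $k\to\infty$.

On the other hand, the points of $W\setminus(A+W)$ are within distance $A$ of
the sides of $W$. Hence $h(z)/|z|^\lambda\to\kappa<0$ as $z\to\infty$ in this
set, and $h$ is bounded above on it by some $M\ge0$. In particular,
$h(Z_\tau)\le M$ when $\tau$ is finite.

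Fix $k$ with $h(A+k\zeta)\ge M+1$, and let $B$ be the event that the random
walk begins with $k$ copies of $w$. For $n$ large, the submartingale property
and~\eqref{eq:h} give
\[
(M+1)\,\PP(B)\le\E\big[h(Z_{n\wedge\tau});B\big]
\le M\,\PP(B)+2\,\E\big[|Z_n|^\lambda;\tau>n\big].
\]
Therefore, with $R=n^{1/2+\eps}$ this time,
\[
0<\tfrac12\PP(B)\le\E\big[|Z_n|^\lambda;\tau>n\big]
\le R^\lambda f_n+(A+nL)^\lambda\,\PP(|Z_n|>R).
\]
Hoeffding's inequality~\cite{Hoe} says that a sum of $n$ independent centered
variables with values in $[-L,L]$ exceeds $r$ in absolute value with
probability at most $2e^{-r^2/(2nL^2)}$. Applied to the real and imaginary
parts of $Z_n-A$, it shows that the last term above tends to $0$. So, for $n$
large,
\[
f_n\ge\tfrac14\PP(B)\,n^{-\lambda(1/2+\eps)}.
\]
Letting $\lambda\to p$ and $\eps\to0$ in the two bounds proves the
proposition.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
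\section{Non-D-finiteness}\label{sec:dfinite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Exponents are algebraic}

It is recalled in~\cite[Sec.~2.2]{BRS}, as a consequence of the work of
Birkhoff--Trjitzinsky and Turrittin, that a D-finite series with coefficients
equivalent to $K\rho^nn^\alpha$ has an algebraic exponent $\alpha$. We have no
asymptotic equivalent at our disposal, but positivity allows a direct argument.

\begin{Proposition}\label{prop:algebraic}
Let $(f_n)$ be a sequence of non-negative real numbers such that
\begin{equation}\label{eq:rec}
\sum_{j=0}^rP_j(n-j)f_{n-j}=0\qquad\hbox{for all large } n,
\end{equation}
where the polynomials $P_j$ have coefficients in $\qb$ and are not all zero. If
the abscissa of convergence $\sigma$ of $\sum_{n\ge1}f_nn^{-s}$ is finite, then
it is algebraic.
\end{Proposition}

\begin{proof}
Let $d$ be the largest degree of the $P_j$, and let
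$D(s)=\sum_{n>r}f_nn^{-s}$. For $\re s>\sigma+d$, consider the absolutely
convergent sum
\[
F(s)=\sum_{n>r}f_n\sum_{j=0}^rP_j(n)(n+j)^{-s}.
\]
When its terms are grouped according to the value of $n+j$, all but finitely
many groups vanish, by~\eqref{eq:rec}. Hence $F$ extends to an entire function.

The inner sum equals $n^{d-s}g(1/n,s)$, where
\[
g(z,s)=\sum_{j=0}^rz^dP_j(1/z)(1+jz)^{-s}=\sum_{k\ge0}g_k(s)z^k
\]
is holomorphic for $r|z|<1$ and $s\in\cs$. By the binomial theorem, each $g_k$
is a polynomial with coefficients in $\qb$. They are not all zero: for fixed
$n$, the functions $s\mapsto(n+j)^{-s}$ are linearly independent, and some
$P_j(n)$ is non-zero if $n$ is large. Let $k$ be minimal with $g_k\ne0$. Then
\[
g(1/n,s)=g_k(s)\,n^{-k}+\rho_n(s)\,n^{-k-1},
\]
where the $\rho_n$ are entire and, on each compact set, bounded uniformly in
$n>r$. With $\ell=k-d$, this gives
\[
g_k(s)\,D(s+\ell)=F(s)-\sum_{n>r}f_n\,\rho_n(s)\,n^{-s-\ell-1},
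\]
first for $\re s$ large, and then for $\re s+\ell>\sigma$ by analytic
continuation. The right-hand side is holomorphic in the larger half-plane
$\re s+\ell>\sigma-1$. If $g_k(\sigma-\ell)$ were non-zero, $D$ would thus
extend holomorphically to a neighbourhood of $\sigma$, contradicting Landau's
theorem. So $\sigma-\ell$ is a root of $g_k$, and $\sigma$ is algebraic.
\end{proof}

\noindent{\bf Example.}
For $f_n=4^{-n}\binom{2n}{n}$ we can take $P_0(n)=n$ and $P_1(n)=-n-1/2$. Then
$g_0=0$, $g_1(s)=s-1/2$ and $\ell=0$. We find $\sigma=1/2$, in agreement with
Stirling's formula.

\subsection{Proof of Theorem~\ref{thm:main}}

In view of Lemma~\ref{lem:critical} and Proposition~\ref{prop:orbit}, it
remains to show that if $Q$ is D-finite in $t$, then $\theta/\pi$ is rational.
Suppose that
\[
\sum_mC_m(x,y,t)\,\partial_t^mQ(x,y;t)=0,
\]
with polynomials $C_m\in\qs[x,y,t]$ that are not all zero. Since
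$Q\in\qs[x,y][[t]]$, we may specialize $x$ and $y$. Divide the equation by the
largest power of $x-a$ that divides all the $C_m$ in $\qb[x,y,t]$, and set
$x=a$. Then proceed likewise with $y-b$. The outcome is a non-trivial linear
differential equation for $Q(a,b;t)$, with coefficients in $\qb[t]$. As $\mu$
is algebraic, the series~\eqref{eq:fQ} satisfies such an equation too, and
extracting coefficients gives a recurrence of the form~\eqref{eq:rec}.

By Proposition~\ref{prop:survival}, the abscissa of convergence of
$\sum f_nn^{-s}$ is $1-p/2$. It is algebraic by
Proposition~\ref{prop:algebraic}, and hence so is $\theta/\pi=1-1/p$. Finally,
$e^{\ii\theta}$ is a value of $(-1)^{\theta/\pi}$, and it is algebraic, being a
root of $z^2-2cz+1$. The Gelfond--Schneider theorem forces $\theta/\pi$ to be
rational.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Final questions and comments}\label{sec:final}
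%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{itemize}
\item{\bf The use of transcendence.}
The fact that an angle with algebraic cosine is a rational or a transcendental
multiple of $\pi$ is essentially the geometric form of Hilbert's seventh
problem. We have not seen it used in place of G-functions for quadrant walks.

\item{\bf Weights and zero drift.}
The proof applies without change to steps carrying positive algebraic weights.
It shows that the univariate series $Q(a,b;t)$ is already non-D-finite. For a
model with zero drift, this is the series $Q(1,1;t)$ that counts all quadrant
walks.

\item{\bf Fixed endpoints.}
The estimates of $q(i,j;n)$ in~\cite[Thm.~11]{BBM} are of independent interest,
and we neither use nor reprove them. If one grants them,
Proposition~\ref{prop:algebraic} applies to $\mu^{-n}q(i,j;n)$, periodic or
not. The non-D-finiteness results of~\cite{BRS,BBM} for a fixed endpoint then
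also follow without G-functions.

\item{\bf Rational angles.}
Sixteen models of~\cite{BBM} have an infinite orbit although $\theta/\pi$ is
rational. Our argument, like the original one, says nothing about them. Can
their non-D-finiteness be detected from the series $Q(a,b;t)$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BBM}
A.~Bostan, M.~Bousquet-M\'elou and S.~Melczer.
Counting walks with large steps in an orthant.
\emph{J. Eur. Math. Soc.}, 23:2221--2297, 2021. arXiv:1806.00968.

\bibitem{BRS}
A.~Bostan, K.~Raschel and B.~Salvy.
Non-D-finite excursions in the quarter plane.
\emph{J. Combin. Theory Ser. A}, 121:45--63, 2014. arXiv:1205.3300.

\bibitem{BoMi}
M.~Bousquet-M\'elou and M.~Mishna.
Walks with small steps in the quarter plane.
In \emph{Algorithmic Probability and Combinatorics}, Contemp. Math. 520,
pages 1--39. Amer. Math. Soc., 2010.

\bibitem{Bur}
D.~L. Burkholder.
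Exit times of Brownian motion, harmonic majorization, and Hardy spaces.
\emph{Adv. Math.}, 26:182--205, 1977.

\bibitem{DW}
D.~Denisov and V.~Wachtel.
Random walks in cones.
\emph{Ann. Probab.}, 43:992--1044, 2015.

\bibitem{Hoe}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{MMW}
I.~M. MacPhee, M.~V. Menshikov and A.~R. Wade.
Moments of exit times from wedges for non-homogeneous random walks with
asymptotically zero drifts.
\emph{J. Theoret. Probab.}, 26:1--30, 2013.

\bibitem{McC}
T.~R. McConnell.
Exit times of $N$-dimensional random walks.
\emph{Z. Wahrsch. Verw. Gebiete}, 67:213--233, 1984.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan.
\emph{Multiplicative Number Theory I. Classical Theory}.
Cambridge University Press, 2007.

\bibitem{Niven}
I.~Niven.
\emph{Irrational Numbers}.
Carus Mathematical Monographs 11. Math. Assoc. America, 1956.

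\bibitem{Var}
N.~Th. Varopoulos.
Potential theory in conical domains.
\emph{Math. Proc. Cambridge Philos. Soc.}, 125:335--384, 1999.

\bibitem{Wallner}
M.~Wallner.
On the critical exponents of generalized ballot sequences in three dimensions
and large tandem walks.
\emph{Aequationes Math.}, 2022. arXiv:2105.12155.

\end{thebibliography}

\end{document}
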